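\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
We give a short proof of the dimensional Brunn--Minkowski inequality of Aishwarya and Rotem for star bodies and log-concave measures with a $p$-homogeneous potential. It consists of one application of the Pr\'ekopa--Leindler inequality and an elementary estimate in one variable, and uses no optimal transport, entropy or approximation. It also shows that only the set of smaller measure needs to be star-shaped.

We then reprove the entropic form of the inequality, replacing the second variation of the potential energy by the triangle inequality in $L^p$.
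\end{abstract}

\title[Brunn--Minkowski inequalities for star bodies]{Brunn--Minkowski inequalities for star bodies via the Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Dimensional Brunn--Minkowski inequalities}
Given a log-concave measure $\nu$ on $\R^n$ and a class of sets, one may ask for which $\kappa>0$ the inequality
\begin{equation}\label{eq:BM}
\nu\big((1-t)K_0+tK_1\big)^{\kappa}\ge(1-t)\nu(K_0)^{\kappa}+t\nu(K_1)^{\kappa},\qquad 0\le t\le1,
\end{equation}
holds throughout the class. For the Lebesgue measure, $\kappa=\frac1n$ works for all nonempty Borel sets (see \cite{Gardner}). For the Gaussian measure no positive $\kappa$ works in this generality, and Gardner and Zvavitch \cite{GZ} asked what happens for convex sets containing the origin. On this class, $\kappa=\frac1n$ fails by an example of Nayar and Tkocz \cite{NT}, while $\kappa=\frac1{2n}$ holds by a theorem of Kolesnikov and Livshyts \cite{KL}. Eskenazis and Moschidis \cite{EM} reached $\kappa=\frac1n$ for origin-symmetric convex sets.

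\subsection{The inequality for star bodies}
A Borel set $K$ is a \emph{star body} if it is nonempty and $\lambda K\subseteq K$ for all $\lambda\in[0,1]$. A function $V$ is \emph{$p$-homogeneous} if $V(\lambda x)=\lambda^pV(x)$ for all $\lambda>0$. The main theorem of Aishwarya and Rotem \cite[Theorem 1.3]{AR} gives \eqref{eq:BM} with $\kappa=\frac{p-1}{pn}$ for any two star bodies, when the potential of $\nu$ is $p$-homogeneous. We prove it in the following stronger form.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, let $V:\R^n\to[0,\infty)$ be convex and $p$-homogeneous, and let $\nu$ have density proportional to $e^{-V}$. Suppose that $K_1$ is a star body and that $K_0$ is a nonempty Borel set with $\nu(K_0)\ge\nu(K_1)$. Then, for $0\le t\le1$,
\begin{equation}\label{eq:main}
\nu\big((1-t)K_0+tK_1\big)^{\frac{p-1}{pn}}\ge(1-t)\nu(K_0)^{\frac{p-1}{pn}}+t\nu(K_1)^{\frac{p-1}{pn}}.
\end{equation}
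In particular, \eqref{eq:main} holds for every pair of star bodies.
\end{thm}

The proof in \cite{AR} goes through the convexity of relative entropy along optimal transport. It uses the Brenier map and its Jacobian equation, an entropy inequality of Erbar, Kuwada and Sturm \cite{EKS}, a second variation estimate for the potential energy, a moment bound obtained by integration by parts, and a smoothing of $V$. Our proof uses none of these. Its only outside ingredient is the Pr\'ekopa--Leindler inequality, and the whole argument is Proposition~\ref{prop:dilate}, Lemma~\ref{lem:F} and the choice of parameters that follows them.

We know of no earlier proof for star bodies other than the one in \cite{AR}. The functional versions of Aishwarya and Li \cite{AL} and of Malliaris, Melbourne, Roberto and Roysdon \cite{MMRR} take the results of \cite{AR} as input. For convex bodies containing the origin, Xiong and Yang \cite{XY} found a larger exponent, and showed that $\frac{p-1}{pn}$ is asymptotically optimal as $n\to\infty$ when $V=|x|^p/p$. Yang \cite{Yang} then determined the best Gaussian exponent on that class. These two papers follow the method of \cite{KL}, which solves a Neumann problem and needs the sets to be convex.

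Dilating the sets and changing the weight $t$ is the classical way to pass from the multiplicative to the additive Brunn--Minkowski inequality for volume. Livshyts, Marsiglietti, Nayar and Zvavitch \cite{LMNZ} adapted this device to other measures under symmetry assumptions, and theirs is the closest precedent for our argument. Milman, Nakamura and Tsuji \cite{MNT} use it for Gaussian measures of centered convex sets. Our contribution is an unbalanced choice of the two dilations, which requires neither symmetry nor convexity of the sets.

\subsection{The entropy inequality}
Aishwarya and Rotem deduce their inequality from the following statement. We do not need it for Theorem~\ref{thm:main}, but it has independent interest and its proof can also be shortened.

\begin{thm}[{\cite[Theorem 1.4]{AR}}]\label{thm:entropy}
Let $\nu$ be as in Theorem~\ref{thm:main}, and assume that it is a probability measure. Let $\{\mu_t\}_{t\in[0,1]}$ be the displacement interpolation between two probability measures that have radially decreasing densities with respect to $\nu$. Then $t\mapsto e^{-\frac{p-1}{pn}D(\mu_t\Vert\nu)}$ is concave on $[0,1]$.
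\end{thm}

Here we keep the splitting of $D(\cdot\Vert\nu)$ into entropy and potential energy from \cite{AR}. The simplification comes from observing that $(\int V\dd\mu_t)^{1/p}$ is convex in $t$, which removes all differentiation and smoothing of $V$. The Gaussian functional inequalities in the second half of \cite{AR} are separate results, which we do not treat.

Section~\ref{sec:overview} contains the application of the Pr\'ekopa--Leindler inequality and explains the method. Theorem~\ref{thm:main} is proved in Section~\ref{sec:sets}. Theorem~\ref{thm:entropy} is proved, independently, in Section~\ref{sec:entropy}.

\subsection*{Notation and conventions}
\begin{itemize}
\item Throughout, $V$ is as in Theorem~\ref{thm:main} and $\mathrm d\nu=ce^{-V}\dd x$ with $c>0$. The measure $\nu$ may be infinite, and $0\cdot\infty=0$.
\item We write $q=\frac p{p-1}>1$. Thus $p(q-1)=q$, and the exponent in \eqref{eq:main} is $\frac1{qn}$.
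\item Minkowski sums of Borel sets are analytic, hence Lebesgue measurable.
\item A function $\rho$ is \emph{radially decreasing} if $\rho(\lambda x)\le\rho(x)$ whenever $\lambda\ge1$.
\end{itemize}

\section{The Pr\'ekopa--Leindler inequality and an overview of the method}\label{sec:overview}

We use the following classical result; see \cite[Theorem 7.1]{Gardner} for an elementary proof.

\begin{thm}[Pr\'ekopa--Leindler \cite{Prekopa,Leindler}]\label{thm:PL}
Let $0<s<1$, and let $f,g,h:\R^n\to[0,\infty)$ be measurable, with $f$ and $g$ integrable. If $h((1-s)x+sy)\ge f(x)^{1-s}g(y)^s$ for all $x,y$, then $\int h\ge(\int f)^{1-s}(\int g)^s$.
\end{thm}

When the potential is homogeneous, it allows us to dilate the two sets by different factors.

\begin{prop}\label{prop:dilate}
Let $0<s<1$ and $\alpha,\beta>0$ satisfy
\begin{equation}\label{eq:constraint}
(1-s)\alpha^q+s\beta^q=1.
\end{equation}
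Then, for all Borel sets $K_0,K_1$ of finite $\nu$-measure,
\[
\nu\big((1-s)\alpha K_0+s\beta K_1\big)\ge\big(\alpha^n\nu(K_0)\big)^{1-s}\big(\beta^n\nu(K_1)\big)^s.
\]
\end{prop}

\begin{proof}
Use the convexity of $V$ with the two weights in \eqref{eq:constraint}, and then its homogeneity:
\begin{equation}\label{eq:V}
\begin{split}
V\big((1-s)\alpha x+s\beta y\big)&\le(1-s)\alpha^qV(\alpha^{1-q}x)+s\beta^qV(\beta^{1-q}y)\\
&=(1-s)V(x)+sV(y).
\end{split}
\end{equation}
Hence Theorem~\ref{thm:PL} applies to the functions defined by
\[
f(\alpha x)=ce^{-V(x)}\ind_{K_0}(x),\qquad g(\beta y)=ce^{-V(y)}\ind_{K_1}(y),
\]
and $h=ce^{-V}\ind_{(1-s)\alpha K_0+s\beta K_1}$. Since $\int f=\alpha^n\nu(K_0)$ and $\int g=\beta^n\nu(K_1)$, this is the claim.
\end{proof}

For the Lebesgue measure the same inequality holds without the constraint \eqref{eq:constraint}, and the classical argument takes $(1-s)\alpha=1-t$ and $s\beta=t$. Under \eqref{eq:constraint} these two equations are incompatible unless $s=t$. We keep the equation for the set of larger measure and let \eqref{eq:constraint} determine $\beta$. The other set then receives a coefficient $s\beta\le t$, which is allowed because it is a star body. The resulting loss is absorbed by lowering the exponent from $\frac1n$ to $\frac1{qn}$.

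\section{Dimensional concavity for log-concave measures with homogeneous potential}\label{sec:sets}

The following lemma controls the loss.

\begin{lem}\label{lem:F}
For $0<s<1$, the function
\[
F(u)=(1-s)u-s\log\frac{1-(1-s)e^{-u}}{s}
\]
satisfies $F(qu)\le q^2F(u)$ for all $u\ge0$.
\end{lem}

\begin{proof}
The derivative
\[
F'(u)=1-\frac{s}{1-(1-s)e^{-u}}=1-s\sum_{k\ge0}(1-s)^ke^{-ku}
\]
is concave on $[0,\infty)$ and vanishes at $0$, so $F'(qv)\le qF'(v)$ for $v\ge0$. Since $F(0)=0$, we get $F(qu)=q\int_0^uF'(qv)\dd v\le q^2F(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $0<t<1$. Write $K_t=(1-t)K_0+tK_1$. Since $0\in K_1$ and $V((1-t)x)\le V(x)$,
\[
\nu(K_t)\ge\nu\big((1-t)K_0\big)\ge(1-t)^n\nu(K_0)\ge(1-t)^{qn}\nu(K_0).
\]
This settles the cases $\nu(K_1)=0$ and $\nu(K_0)=\infty$.

Otherwise put $a=\nu(K_0)^{1/(qn)}$ and $b=\nu(K_1)^{1/(qn)}$, so that $0<b\le a<\infty$. Multiplying $\nu$ by a constant, we arrange that $(1-t)a+tb=1$. Then $a\ge1$, and we must show that $\nu(K_t)\ge1$. Choose
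\[
s=tb\in(0,1),\qquad\alpha=\frac1a\le1,\qquad\beta=\Big(\frac{1-(1-s)\alpha^q}{s}\Big)^{1/q}.
\]
Then \eqref{eq:constraint} holds and $(1-s)\alpha=1-t$. By Jensen's inequality, \eqref{eq:constraint} gives $(1-s)\alpha+s\beta\le1$, that is, $s\beta\le t$. As $K_1$ is a star body,
\[
K_t\supseteq(1-s)\alpha K_0+s\beta K_1.
\]
Let $u=\log a\ge0$. We have $1-(1-s)e^{-u}=t=s/b$ and $1-(1-s)e^{-qu}=s\beta^q$, so
\[
F(u)=\log\big(a^{1-s}b^s\big),\qquad F(qu)=-q\log\big(\alpha^{1-s}\beta^s\big).
\]
Proposition~\ref{prop:dilate} and Lemma~\ref{lem:F} now give
\[
\frac1n\log\nu(K_t)\ge\log\big((\alpha a^q)^{1-s}(\beta b^q)^s\big)=qF(u)-\frac1qF(qu)\ge0.
\]
This proves \eqref{eq:main}. For two star bodies, exchange $(K_0,1-t)$ with $(K_1,t)$ if necessary to have $\nu(K_0)\ge\nu(K_1)$.
\end{proof}

\begin{rem}
Homogeneity was used only to obtain \eqref{eq:V} and the bound $V((1-t)x)\le V(x)$. Both hold whenever $V=W^p$ for a convex $W:\R^n\to[0,\infty)$ with $W(0)=0$. The second is clear. For the first, the bound $(1-s)\alpha+s\beta\le1$ and H\"older's inequality give
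\[
\begin{split}
W\big((1-s)\alpha x+s\beta y\big)&\le(1-s)\alpha W(x)+s\beta W(y)\\
&\le\big((1-s)V(x)+sV(y)\big)^{1/p}.
\end{split}
\]
So Theorem~\ref{thm:main} holds for all such potentials.
\end{rem}

\begin{exmpl}
It is not enough that the set of larger measure be a star body. Let $\nu$ be the standard Gaussian measure, $K_0$ the unit ball, and $K_1=K_0+z$. For $0<t<1$, the left side of \eqref{eq:main} tends to $0$ as $|z|\to\infty$, and the right side does not.
\end{exmpl}

\section{Dimensional convexity of relative entropy}\label{sec:entropy}

In this section $\nu$ is a probability measure. The set $\{V\le1\}$ is then a convex neighborhood of the origin with finite volume, so it is bounded. Its gauge is $V^{1/p}$. Consequently $V^{1/p}$ is convex, and $V(x)\ge\delta|x|^p$ for some $\delta>0$.

If a probability measure $\mu$ has Lebesgue density $f$ and a finite second moment, its entropy $h(\mu)=-\int f\log f$ is well defined in $[-\infty,\infty)$. If also $\int V\dd\mu<\infty$, its relative entropy is
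\begin{equation}\label{eq:split}
D(\mu\Vert\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu=-h(\mu)+\int V\dd\mu-\log c.
\end{equation}
We recall the standard description of the interpolation in Theorem~\ref{thm:entropy}.

\begin{thm}[Brenier, McCann; see {\cite[Theorems 2.12 and 4.8, Proposition 5.9]{Villani}}]\label{thm:OT}
Let $\mu_0,\mu_1$ be absolutely continuous probability measures with finite second moments. There is a convex function $\phi$ whose gradient pushes $\mu_0$ to $\mu_1$, and the displacement interpolant $\mu_t$ is the image of $\mu_0$ under $T_t(x)=(1-t)x+t\nabla\phi(x)$. For each $t\in[0,1]$, the measure $\mu_t$ has a density $f_t$, and
\[
f_t(T_t(x))\det\big((1-t)I+t\nabla^2\phi(x)\big)=f_0(x)\qquad\text{for $\mu_0$-a.e. }x,
\]
where $\nabla^2\phi\ge0$ is the Hessian in the sense of Alexandrov.
\end{thm}

The next two lemmas are known, and we include short proofs to keep the argument complete. The first is the Euclidean case of a result in \cite{EKS}.

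\begin{lem}\label{lem:H}
In the setting of Theorem~\ref{thm:OT}, $H(t)=e^{h(\mu_t)/n}$ is concave on $[0,1]$.
\end{lem}

\begin{proof}
For $g>0$ with $\log^+g\in L^1(\mu_0)$, let $G(g)=\exp\int\log g\dd\mu_0$. By Theorem~\ref{thm:OT}, $H(t)=G(g_t)$, where
\[
g_t=f_0^{-1/n}\det\big((1-t)I+t\nabla^2\phi\big)^{1/n}.
\]
Minkowski's determinant inequality says that $g_t$ is concave in $t$. The functional $G$ is increasing and $1$-homogeneous, so it remains to see that it is superadditive. This is trivial when $G(g+\tilde g)=0$, and otherwise Jensen's inequality gives
\[
\frac{G(g)+G(\tilde g)}{G(g+\tilde g)}=G\Big(\frac g{g+\tilde g}\Big)+G\Big(\frac{\tilde g}{g+\tilde g}\Big)\le\int\frac{g+\tilde g}{g+\tilde g}\dd\mu_0=1.\qedhere
\]
\end{proof}

The second is the moment bound of \cite[Section 3]{AR}, which goes back to \cite[Lemma 5.3]{KL}. We use the same dilation as they do, but change variables instead of integrating by parts.

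\begin{lem}\label{lem:moment}
If a probability measure $\mu$ has a radially decreasing density $\rho$ with respect to $\nu$, then all moments of $\mu$ are finite and $\int V\dd\mu\le\frac np$.
\end{lem}

\begin{proof}
For $0<\lambda<1$,
\[
\int e^{(1-\lambda^p)V}\dd\mu=c\int\rho(x)e^{-V(\lambda x)}\dd x=\lambda^{-n}\int\rho(x/\lambda)\dd\nu(x)\le\lambda^{-n}.
\]
Since $V\ge\delta|x|^p$, all moments are finite. Since $e^r\ge1+r$, we also get $\int V\dd\mu\le\frac{\lambda^{-n}-1}{1-\lambda^p}$. Let $\lambda\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By Lemma~\ref{lem:moment}, Theorem~\ref{thm:OT} applies to $\mu_0$ and $\mu_1$. Set
\[
N(t)=\Big(\int V\dd\mu_t\Big)^{1/p}=\big\Vert V^{1/p}\circ T_t\big\Vert_{L^p(\mu_0)}.
\]
For each $x$, the function $t\mapsto V^{1/p}(T_t(x))$ is nonnegative and convex. By the triangle inequality in $L^p(\mu_0)$, $N$ is convex too. Lemma~\ref{lem:moment} bounds $N(0)$ and $N(1)$, so $N$ takes values in $J=[0,(n/p)^{1/p}]$.

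The decreasing function $\psi(r)=e^{-\frac{p-1}nr^p}$ is concave on $J$, because for $r>0$
\[
\psi''(r)=\frac{p(p-1)^2}n\,r^{p-2}\Big(\frac pnr^p-1\Big)\psi(r).
\]
Hence $\psi\circ N$ is concave. By \eqref{eq:split},
\[
e^{-\frac1{qn}D(\mu_t\Vert\nu)}=c^{\frac1{qn}}\,H(t)^{1/q}\,\psi(N(t))^{1/p}.
\]
By Lemma~\ref{lem:H}, the right side is a constant times a weighted geometric mean of two nonnegative concave functions, so it is concave.
\end{proof}

\end{document}
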